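# Minimal Lagrangian diffeomorphisms between arbitrary convex domains in surfaces of constant curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brendle proved existence and uniqueness of minimal Lagrangian diffeomorphisms between bounded, smooth, strictly convex domains of equal area in the hyperbolic plane. We prove existence for any two convex domains of the same finite area, in the hyperbolic plane or the sphere. For bounded convex domains, with no smoothness or strict convexity, we classify all such maps. They form a circle, and each is bi-Hölder with every exponent less than one. Brendle's uniqueness statement holds for all convex $C^{1,\beta}$ domains, and it fails at sharp corners.

## 1. Introduction

Let $(N,g)$ be the complete, simply connected, oriented surface of constant curvature $\kappa\in\mathbb R$. A *convex domain* is a nonempty open geodesically convex set. On the sphere, this means the intersection with an open convex cone, and *bounded* means that the closure lies in an open hemisphere.

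A *minimal Lagrangian diffeomorphism*, or briefly a *solution*, is a smooth diffeomorphism $f:\Omega\to\tilde\Omega$ that preserves area and orientation and whose graph is minimal in $N\times N$. The domains are open, and we assume nothing about $f$ at the boundary.

### Known results

Schoen [S] and Labourie [L] treated closed hyperbolic surfaces, and Bonsante–Schlenker [BS] treated the whole hyperbolic plane. For bounded domains with $\kappa\ne0$, the best result I know is Brendle's.

**Theorem (Brendle [B]).** *Let $\kappa\le0$. Let $\Omega,\tilde\Omega$ be bounded convex domains of equal area whose boundaries are smooth with positive geodesic curvature. For $p\in\partial\Omega$ and $q\in\partial\tilde\Omega$, there is exactly one solution that is a smooth diffeomorphism of the closures and maps $p$ to $q$.*

Tamburelli [T] constructed solutions between ideal polygons with the same number of vertices. For $\kappa>0$, there is a rigidity theorem for closed cone surfaces [ES], but I know of no general existence theorem for domains.

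Much more is known for $\kappa=0$, where solutions are rotated optimal transport maps [Br, C, D]. Chen–Liu–Wang [CLW] removed uniform convexity from the regularity theory. Savin–Yu [SY] proved $|df|\le C_\varepsilon\operatorname{dist}(\cdot,\partial\Omega)^{-\varepsilon}$ for all bounded planar convex domains. Collins–Tong [CT] proved $f\in C^{1,\beta}(\overline\Omega)$ for convex $C^{1,\beta}$ domains. The reduction to optimal transport breaks down when $\kappa\neq0$.

### New results

In all three theorems, $\kappa$ is any real number.

**Theorem 1.** *Between any two convex domains in $N$ of the same finite area there is a minimal Lagrangian diffeomorphism.*

In Section 4 we attach to each solution between bounded convex domains a *phase* in $\mathbb R/T\mathbb Z$, where
$$T=2\pi-\kappa\operatorname{area}(\Omega)>0.$$
For $\kappa=0$ the phase is the Lagrangian angle, up to normalization.

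**Theorem 2.** *Let $\Omega,\tilde\Omega$ be bounded convex domains of equal area.*

*(a) Every solution extends to a homeomorphism of the closures, and*
$$|df(p)|\le\exp\Big(C\sqrt{1+|\log\operatorname{dist}(p,\partial\Omega)|}\Big).\tag{1.1}$$
*Here $C$ depends only on $\kappa$ and the radii in (2.1). In particular, $f$ and $f^{-1}$ are Hölder continuous with every exponent less than $1$, and they belong to $W^{1,m}$ for all $m<\infty$.*

*(b) There is exactly one solution of each phase. The phase is a homeomorphism from the space of solutions, with the uniform topology, onto $\mathbb R/T\mathbb Z$.*

*(c) For $p\in\partial\Omega$ and $q\in\partial\tilde\Omega$, the solutions with $f(p)=q$ form a point or a closed arc of this circle. If the interior angles at $p$ and $q$ have sum $A<\pi$, this arc has length at least $\pi-A$.*

**Theorem 3.** *Suppose in addition that both boundaries are $C^{k,\beta}$, with $k\ge1$ and $0<\beta<1$. Then every solution is a $C^{k,\beta}$ diffeomorphism of the closures. For $p\in\partial\Omega$ and $q\in\partial\tilde\Omega$, exactly one solution maps $p$ to $q$.*

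Theorem 3 contains Brendle's theorem. It allows positive curvature, geodesic boundary arcs and finite smoothness, and its uniqueness assertion assumes no boundary regularity of $f$. Theorem 2(c) shows that a boundary point cannot serve as the parameter for general convex domains.

The claim of novelty is for $\kappa\ne0$, although for $\kappa=0$ the bound (1.1) is also sharper than that of [SY]. A Lipschitz bound is false even when $\kappa=0$ (see [CT]). I do not claim that (1.1) is optimal, and for unbounded domains I prove only existence.

### Method and credit

There are three main steps.

1. An isoperimetric inequality controls an arbitrary solution at the boundary (Section 3).
2. An integral inequality, in the spirit of Herglotz's proof of the rigidity of ovaloids, gives uniqueness (Section 4).
3. A Gauss–Bonnet argument bounds the Dirichlet energy of the logarithm of the distortion (Section 5). For $\kappa=0$, the interior sign used there goes back to Calabi [Ca].

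The tensor $b$ below is Labourie's. The parallel isometry $Q$, the recovery of $df$ from $Q$ and defining functions, and the continuity method follow [B]. The iteration in Section 6 resembles arguments for quasiconformal harmonic maps [AM]. Standard linear elliptic theory [GT] is used freely.

## 2. Structure equations

We write $i$ for rotation by $\pi/2$, so that tangent planes are complex lines. Let $\operatorname{sn}''=-\kappa\operatorname{sn}$, with $\operatorname{sn}(0)=0$ and $\operatorname{sn}'(0)=1$. For $a\in N$ and $r=\operatorname{dist}(a,\cdot)$, put
$$\ell_a=\operatorname{sn}'(r),\qquad\psi_a=\int_0^r\operatorname{sn},\qquad V_a=\nabla\psi_a .$$
Then $\nabla V_a=\ell_a\,\mathrm{Id}$ and $\nabla^2\ell_a=-\kappa\ell_a g$.

Until Section 9, the domains $\Omega,\tilde\Omega$ are bounded, convex and of equal area. After moving one of them by an orientation-preserving isometry, we may assume
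$$\overline{B(o,r_0)}\subset\Omega\cap\tilde\Omega,\qquad \overline{\Omega\cup\tilde\Omega}\subset B(o,R_0),\qquad\kappa R_0^2<\pi^2/4.\tag{2.1}$$
On the sphere, choose the center of each domain in the intersection of its cone with the interior of the dual cone. This intersection is nonempty, since a separating vector $v\neq0$ would lie in the dual cone and satisfy $|v|^2\le0$.

Unless stated otherwise, positive constants $c,C$ depend only on $\kappa,r_0,R_0$. We write $\ell,\psi,V$ when $a=o$. Note that $c\le\ell\le C$ on both domains.

We use the projective (Klein, Euclidean or gnomonic) chart centered at $o$, in which geodesics are straight lines. Dilations refer to this chart. By convexity, in either domain,
$$\operatorname{dist}(m,p')\le C\operatorname{dist}(m,\partial\Omega)\quad\text{for }p'\in\Omega,\ m\in[o,p'].\tag{2.2}$$
A unit vector field on $B(o,R_0)$ trivializes $TN$. In this trivialization $\nabla=d+i\omega$, with $d\omega=-\kappa\,dA$.

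For an orientation-preserving local diffeomorphism $f$, write the polar decomposition $df=Qb$. Here $Q=e^{i\vartheta}:T_pN\to T_{f(p)}N$ is an isometry, and $b$ is symmetric and positive. Then
$$\nabla Q=i\mu Q,\qquad\mu=d\vartheta+f^*\omega-\omega.\tag{2.3}$$

Suppose $\det b=1$, and put $h=g(b\,\cdot,\cdot)$. Since $1+b^2=(\operatorname{tr}b)b$, the graph of $f$ has induced metric $(\operatorname{tr}b)h$.

Let $x$ be an oriented conformal parametrization of $h$, with $x^*h=J|dz|^2$, and let $y=f\circ x$. Subscripts on $x,y$ denote partial derivatives, and $\Delta$ is the flat Laplacian in $z$. The complex structure of $h$ is $ib$, and $bib=i$. Hence $x_2=ibx_1$ and
$$y_1=-iQx_2,\qquad y_2=iQx_1.\tag{2.4}$$
Both $x$ and $y$ have Jacobian $J=\langle Qx_1,y_1\rangle$ and energy density
$$\Lambda:=|dx|^2=|dy|^2=J\operatorname{tr}b.$$

Differentiating (2.4) gives
$$\nabla_1y_1+\nabla_2y_2=Q\big(\mu(x_1)x_2-\mu(x_2)x_1\big),$$
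and there is a symmetric formula for $x$. The graph is minimal exactly when $x$ and $y$ are harmonic. Therefore **the graph is minimal if and only if $\nabla Q=0$.** In that case
$$\nabla(Q^{-1}V_a\circ f)=(\ell_a\circ f)\,b.\tag{2.5}$$

Finally, put $H_\pm=\frac14|x_1\mp ix_2|^2$, so that $J=H_+-H_-$ and $\Lambda=2(H_++H_-)$. The Bochner formulas for harmonic maps [ScY] read
$$\Delta\log H_\pm=\mp2\kappa J\quad\text{where }H_\pm>0.\tag{2.6}$$

## 3. Boundary behavior of an arbitrary solution

Let $f$ be any solution. The function $\psi\circ x$ is bounded and satisfies $\Delta(\psi\circ x)=\ell(x)\Lambda>0$. So $(\Omega,h)$ is not conformal to $\mathbb C$, and we may take $x$ to be a diffeomorphism from the unit disk $\mathbb D$ onto $\Omega$, with $x(0)=o$. Put
$$t=1-|z|,\qquad\delta=\operatorname{dist}(x,\partial\Omega),\qquad\tilde\delta=\operatorname{dist}(y,\partial\tilde\Omega).$$

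**Lemma 3.1.** *There is $\alpha\in(0,1)$, depending only on $\kappa,r_0,R_0$, such that*
$$\int_{\mathbb D}\Lambda\le C,\qquad\Lambda\le Ct^{2\alpha-2},\tag{3.1}$$
$$ct\le\delta,\tilde\delta\le Ct^\alpha,\tag{3.2}$$
$$\Lambda\le C(\operatorname{tr}b)^2\,t^{-2}\min(\delta,\tilde\delta)^2.\tag{3.3}$$
*Moreover, $x$, $y$ and $Q\circ x$ extend to $\overline{\mathbb D}$ with $C^\alpha$ norms at most $C$.*

*Proof.* Integrate the trace of (2.5), with $a=o$, over convex subdomains exhausting $\Omega$. Their perimeters are bounded, so $\int_{\mathbb D}\Lambda=\int_\Omega\operatorname{tr}b\le C$.

By (2.6), $\log H_++C\psi\circ x$ is subharmonic, and hence so is its exponential. As $2H_+\le\Lambda\le4H_+$, we get
$$\Lambda(z)\le Cr^{-2}\int_{B(z,r)}\Lambda\qquad(r\le t).\tag{3.4}$$

*Energy decay.* Fix $z_0\in\partial\mathbb D$. For $r<1$ put
$$D_r=\mathbb D\cap B(z_0,r),\qquad\Gamma_r=\mathbb D\cap\partial B(z_0,r),\qquad\mathcal E(r)=\int_{D_r}\Lambda.$$
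Let $L$ be the sum of the lengths of $x(\Gamma_r)$ and $y(\Gamma_r)$. We claim that $\mathcal E(r)\le CL^2$.

By the total energy bound, we may assume that $L$ is smaller than a fixed small constant. The two curves have endpoints $p\in\partial\Omega$ and $q\in\partial\tilde\Omega$, respectively, and stay within distance $L$ of them. The segment from any point of $x(D_r)$ to $o$ meets $x(\Gamma_r)$. By (2.2), $x(D_r)\subset B(p,CL)$.

If $o\in y(D_r)$, the same argument gives $y(\mathbb D\setminus D_r)\subset B(q,CL)$. Since $f$ preserves area, this forces $\operatorname{area}(\Omega)\le CL^2$, which is impossible for small $L$. Hence $o\notin y(D_r)$, and $y(D_r)\subset B(q,CL)$.

On this ball, $\ell_q\ge\frac12$ and $|V_q|\le CL$. For convex $\Omega'\Subset\Omega$, the set $x(D_r)\cap\Omega'$ has perimeter at most $CL$. Integrating the trace of (2.5) over it, with $a=q$, and exhausting $\Omega$ proves the claim.

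By Cauchy–Schwarz, $L^2\le Cr\mathcal E'(r)$ for almost every $r$. Thus $\mathcal E(r)\le Cr^{2\alpha}$ for some $\alpha\in(0,1)$, and (3.4) gives (3.1). By (2.3), $|d(\vartheta\circ x)|\le C\sqrt\Lambda$. Integrating these gradient bounds gives the $C^\alpha$ extensions and the upper bounds in (3.2).

*Lower bounds.* Take a supporting geodesic of $\Omega$, and let $\lambda$ be $\operatorname{sn}$ of the distance to it. On $\Omega$ we have $\nabla^2\lambda=-\kappa\lambda g$. So $w=\lambda\circ x$ is a positive solution of
$$\Delta w+\kappa\Lambda w=0.$$
At the preimage of $o$ we have $w\ge c$, and also $t\ge c$ by the upper bound in (3.2).

By (3.1), $\underline w=t+t^{1+\alpha}$ satisfies $\Delta\underline w\ge|\kappa|\Lambda\underline w$ for $t\le t_0$, where $t_0$ is a small constant. Harnack's inequality gives $w\ge c$ on $\{t\ge t_0\}$. The maximum principle then gives $w\ge ct$ everywhere. Since $\Lambda\le Ct^{-2}$, Harnack's inequality and the interior gradient estimate also give $|\nabla w|\le Cw/t$.

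Given $z$, choose the supporting geodesic at a boundary point nearest to $x(z)$. Then $w(z)=\operatorname{sn}\delta(z)$, and at $z$
$$|\nabla w|^2=J\langle b^{-1}\nabla\lambda,\nabla\lambda\rangle\ge c\Lambda/(\operatorname{tr}b)^2.$$
This proves (3.2) and (3.3) for $\delta$. The same argument applies to $y$ and $\tilde\delta$. ∎

**Lemma 3.2.** *The extensions of $x$ and $y$ are homeomorphisms onto the closed domains. Hence $f$ extends to a homeomorphism of the closures, and $Q$ extends continuously.*

*Proof.* Suppose $x$ maps two points of $\partial\mathbb D$ to the same point $p$. The chord joining them maps to a Jordan curve in $\Omega\cup\{p\}$. The inside of this curve is the image of one side of the chord, and its closure meets $\partial\Omega$ only at $p$. So $x\equiv p$ on an open arc $I\subset\partial\mathbb D$.

We work near a point of $I$. There $\operatorname{dist}(p,x)$ is subharmonic and vanishes on $I$, so it is $O(t)$. Test the equation $\Delta(\psi_p\circ x)=\ell_p(x)\Lambda$ against a cutoff function on $B(z,t/2)$. This gives $\int_{B(z,t/4)}\Lambda=O(t^2)$, so $\Lambda$ is bounded by (3.4).

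The coordinates of $x$ therefore have bounded Laplacian and are constant on $I$. It follows that $x$ is $C^1$ up to $I$, and its angular derivative tends to zero there. By (2.4), so does the radial derivative of $y$. Thus $\tilde\delta=o(t)$, contradicting (3.2). The argument for $y$ is the same. ∎

## 4. The phase and uniqueness

Let $\gamma:\mathbb R\to\partial\Omega$ be a positively oriented arclength parametrization, with period $P$. Let $E$ be a parallel unit field along $\gamma$. The one-sided tangents can be written
$$\gamma'_\pm(s)=e^{i\tau_\pm(s)}E(s),$$
where $\tau_-$ and $\tau_+$ are the left and right limits of a nondecreasing function $\tau$. Its jumps are the exterior angles, which are less than $\pi$. By Gauss–Bonnet, $\tau_\pm(s+P)=\tau_\pm(s)+T$.

Fix these data, and fix corresponding data $\tilde\gamma,\tilde P,\tilde E,\tilde\tau$ for $\tilde\Omega$. A *marked solution* is a solution $f$ together with an increasing homeomorphism $\phi$ of $\mathbb R$ such that $f\circ\gamma=\tilde\gamma\circ\phi$. By Lemma 3.2, every solution has a marking, which is unique modulo $\tilde P\mathbb Z$.

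**Lemma 4.1.** *For each marked solution there is a unique $\Theta\in\mathbb R$ such that, for all $s$,*
$$QE(s)=e^{i\Theta}\tilde E(\phi(s)),\tag{4.1}$$
$$|\tilde\tau_\pm(\phi(s))-\tau_\pm(s)-\Theta|\le\pi/2.\tag{4.2}$$

*Proof.* By (3.1), a chord of $\mathbb D$ has rectifiable images under $x$ and $y$. By (2.3), the change of $\vartheta$ along the chord is the integral of $x^*\omega-y^*\omega$. The two images cut off regions of equal area, and $d\omega=-\kappa\,dA$. By Green's theorem, we may therefore replace both images by the corresponding boundary arcs. This says that $Q$ maps parallel fields along $\partial\Omega$ to parallel fields along $\partial\tilde\Omega$. So (4.1) holds, with $\Theta$ determined modulo $2\pi$.

Let $p,p'\in\Omega$ be close. By uniform continuity, $\ell_{f(p)}\circ f>0$ on the segment from $p$ to $p'$. By (2.5), the tangential component of $Q^{-1}V_{f(p)}\circ f$ increases along this segment, starting from zero. Hence
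$$\langle V_{f(p)}(f(p')),\,Q_{p'}V_p(p')\rangle\ge0.$$
By continuity, this also holds for nearby boundary points. Normalize both vectors and let $p'\to p$ along the boundary from either side. We obtain $\langle\tilde\gamma'_\pm,Q\gamma'_\pm\rangle\ge0$. Thus
$$\tilde\tau_\pm\circ\phi-\tau_\pm-\Theta\in[-\pi/2,\pi/2]+2\pi\mathbb Z.$$
These two functions are the one-sided limits of a single function. Each of its jumps is a difference of two numbers in $[0,\pi)$, so it cannot cross a gap of length $\pi$. All values therefore lie in one of the intervals, and this fixes $\Theta$. ∎

We call $\Theta$ the *phase* of $(f,\phi)$. Replacing $\phi$ by $\phi+\tilde P$ replaces $\Theta$ by $\Theta+T$. So $f$ has a well-defined phase in $\mathbb R/T\mathbb Z$.

**Proposition 4.2.** *Two marked solutions with the same phase coincide.*

*Proof.* Let them be $(f_j,\phi_j)$, with $df_j=Q_jb_j$ for $j=1,2$. Define a vector field on $\tilde\Omega$ by
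$$W\circ f_2=Q_2Q_1^{-1}(V\circ f_1).$$
It is continuous on the closure. By (2.5) and $\nabla Q_2=0$,
$$(\operatorname{div}W)\circ f_2=(\ell\circ f_1)\operatorname{tr}(b_1b_2^{-1})\ge2\,\ell\circ f_1.$$
Equality holds only where $b_1=b_2$, because both are positive with determinant one. Both maps preserve area, and $\operatorname{div}V=2\ell$. Let $\tilde\nu$ be the outer normal. The divergence theorem on dilates exhausting $\tilde\Omega$ gives
$$\int_{\partial\tilde\Omega}\langle W-V,\tilde\nu\rangle=\int_\Omega(\ell\circ f_1)\big(\operatorname{tr}(b_1b_2^{-1})-2\big)\ge0.\tag{4.3}$$

We show that the boundary integrand is nonpositive. Write $V(\tilde\gamma(s))=v(s)\tilde E(s)$, with $v$ complex valued. Since $\nabla V=\ell\,\mathrm{Id}$, we have $v'=\ell(\tilde\gamma)e^{i\tilde\tau}$ almost everywhere.

Put $s_j=\phi_j(s)$. By (4.1), $W(\tilde\gamma(s_2))=v(s_1)\tilde E(s_2)$. Also $\tilde\nu=-ie^{i\tilde\tau}\tilde E$. So, for almost every $s_2$,
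$$\langle W-V,\tilde\nu\rangle(\tilde\gamma(s_2))=-\int_{s_1}^{s_2}\ell(\tilde\gamma(\sigma))\sin\big(\tilde\tau(s_2)-\tilde\tau(\sigma)\big)\,d\sigma.\tag{4.4}$$
By (4.2),
$$|\tilde\tau_\pm(s_2)-\tilde\tau_\pm(s_1)|\le\pi.\tag{4.5}$$
Since $\tilde\tau$ is monotone, (4.4) is nonpositive for either order of $s_1$ and $s_2$. Hence (4.3) forces $b_1=b_2$.

Now $f_2\circ f_1^{-1}$ is an isometry with differential $Q_2Q_1^{-1}$, so $\phi_2=\phi_1+a$ for a constant $a$. This isometry maps $\tilde E(s)$ to $\tilde E(s+a)$ and $\tilde\gamma'_+(s)$ to $\tilde\gamma'_+(s+a)$. Thus $\tilde\tau_+(s+a)-\tilde\tau_+(s)\in2\pi\mathbb Z$, and this difference vanishes by (4.5). Since $\tilde\tau$ is unbounded, $a=0$. So the isometry is the identity. ∎

## 5. The distortion estimate

**Proposition 5.1.** *Suppose the boundaries are smooth and the solution $f$ is a $C^{3,1/2}$ diffeomorphism of the closures. Then*
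$$\operatorname{tr}b(x(z))\le\exp\big(C_*\sqrt{\log(2/t)}\big),\tag{5.1}$$
*where $C_*$ depends only on $\kappa,r_0,R_0$.*

*Proof.* By the boundary regularity of isothermal coordinates, $x$ is a $C^{3,1/2}$ diffeomorphism on $\overline{\mathbb D}$. Put
$$m=H_-/H_+<1,\qquad U=-\log(1-m)=\log(H_+/J)\ge0.$$
Then $\operatorname{tr}b=4e^U-2$. Where $m>0$, (2.6) gives $\Delta\log m=4\kappa J$, and hence $\Delta U=m^{-1}|\nabla U|^2+4\kappa H_-$. It follows that
$$\Delta U\ge|\nabla U|^2+4\kappa H_-.\tag{5.2}$$
This is trivial on the interior of $\{m=0\}$, so it holds everywhere by continuity. Using (2.6) again, we obtain
$$-\Delta\log J\ge|\nabla U|^2+\kappa\Lambda.\tag{5.3}$$

Near $\partial\mathbb D$, use the coordinate $\zeta$ with $z=e^{i\zeta}$. The Jacobian in this coordinate is $\hat J=|z|^2J$. Let $k_g,\tilde k_g\ge0$ be the geodesic curvatures of the boundaries. On $\{\zeta_2=0\}$, equations (2.4) and $\nabla Q=0$ give
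$$\begin{aligned}\partial_2\hat J&=\langle Q\nabla_1x_2,y_1\rangle+\langle Qx_1,\nabla_1y_2\rangle\\&=\langle i\nabla_1y_1,y_1\rangle+\langle x_1,i\nabla_1x_1\rangle\\&=-\tilde k_g|y_1|^3-k_g|x_1|^3\le0.\end{aligned}$$
So the outer normal derivative of $\log J$ on $\partial\mathbb D$ is at least $-2$. Integrating (5.3) yields
$$\int_{\mathbb D}|\nabla U|^2\le4\pi-\kappa\int_{\mathbb D}\Lambda\le C.\tag{5.4}$$

On $x^{-1}(B(o,r_0/2))$ we have $t\ge c$, and so $J\le\Lambda\le C$. The integral of $J$ over this set is at least $c$. Hence
$$t\ge c,\quad J\ge c,\quad U\le C\quad\text{on a set of measure at least }c.\tag{5.5}$$
By Poincaré's inequality, $\|U\|_{W^{1,2}}\le C$. Trudinger's inequality gives $\int_{\mathbb D}e^{cU^2}\le C$. By Jensen's inequality, the mean of $U$ over $B(z,t)$ is at most $C\sqrt{\log(2/t)}$.

Finally, $U+C\psi\circ x$ is subharmonic by (5.2), and $\psi$ is bounded. So the same bound holds for $U(z)$. ∎

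Call a solution *tame* if it satisfies (5.1). We will see that every solution is tame.

For tame solutions, on each compact subset of $\mathbb D$,
$$\text{all derivatives of }x,y\text{ are uniformly bounded, and }J\text{ is uniformly positive.}\tag{5.6}$$
The derivative bounds follow from (3.1) and the harmonic map equation. The function $\log H_+$ is locally bounded above and has locally bounded Laplacian. It is bounded below on the set in (5.5), whose construction used only Lemma 3.1. By Harnack's inequality, it is locally bounded below. Then (5.1) bounds $J=H_+e^{-U}$ below.

Suppose convex domains $\Omega_j$ converge to $\Omega$ in the Hausdorff distance. We always choose their boundary data so that $\gamma_j\to\gamma$ and $E_j\to E$ locally uniformly, and $\tau_j\to\tau$ at the continuity points of $\tau$. This is possible because tangents of converging convex curves converge away from corners.

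**Lemma 5.2.** *Let $\Omega_j\to\Omega$ and $\tilde\Omega_j\to\tilde\Omega$. Let $(f_j,\phi_j)$ be tame marked solutions between these domains, with phases $\Theta_j\to\Theta$. Then a subsequence converges to a tame marked solution $(f,\phi)$ of phase $\Theta$. Convergence means that $\phi_j\to\phi$ locally uniformly, and that $f_j(p_j)\to f(p)$ whenever $\overline{\Omega_j}\ni p_j\to p$.*

*Proof.* By Lemma 3.1 and (5.6), along a subsequence the maps $x$, $y$ and $Q\circ x$ associated with $f_j$ converge uniformly on $\overline{\mathbb D}$ and smoothly inside. The limits $x,y$ have the same positive Jacobian. By (3.2) they are proper maps into $\Omega$ and $\tilde\Omega$, and hence diffeomorphisms. The map $(x,y)$ is conformal and harmonic, so $f=y\circ x^{-1}$ is a tame solution.

By Lemma 3.2, $x$ is injective on $\overline{\mathbb D}$. Hence $p_j\to p$ implies $f_j(p_j)\to f(p)$ and $Q_j(p_j)\to Q(p)$. By (4.2), $\phi_j(0)$ is bounded, so a subsequence of $\phi_j$ converges to a marking $\phi$.

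Equation (4.1) passes to the limit. So does (4.2), at any $s$ such that neither $\gamma(s)$ nor $f(\gamma(s))$ is a corner. These two facts identify the phase as $\Theta$. ∎

## 6. Boundary regularity

**Proposition 6.1.** *Let $f$ be tame, and let both boundaries be $C^{k,\beta}$. Then $x$ and $y$ are bounded in $C^{k,\beta}(\overline{\mathbb D})$, and $J\ge c$. The constants depend also on $k$, $\beta$ and the $C^{k,\beta}$ bounds of the boundaries.*

*Proof.* We use the following linear fact. Suppose $u\in C(\overline{\mathbb D})\cap C^2(\mathbb D)$ vanishes on $\partial\mathbb D$ and $|\Delta u|\le t^{m-2}$.

- If $0<m<1$, then $|u|\le C_mt^m$. This follows by comparison with $(1-|z|^2)^m$.
- If $1<m<2$, then $\|u\|_{C^{1,m-1}}\le C_m$. This follows from $\int_{B_r\cap\mathbb D}|\Delta u|\le C_mr^m$ and the Green function bounds $|\nabla_z^jG(z,\zeta)|\le C|z-\zeta|^{-j}$ for $j=1,2$.

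Let $\rho\in C^{k,\beta}(\overline\Omega)\cap C^2(\Omega)$ be a regularized distance [Li]. Thus $\rho$ is comparable to the distance to $\partial\Omega$, and $|\nabla^2\rho|\le C\rho^{\beta-1}$. Choose $\tilde\rho$ likewise, and put $u=\rho\circ x$ and $\tilde u=\tilde\rho\circ y$. Since $x$ is harmonic,
$$\Delta u=\nabla^2\rho(x_1,x_1)+\nabla^2\rho(x_2,x_2),\tag{6.1}$$
and similarly for $\tilde u$.

*Step 1: $u$ and $\tilde u$ are $C^1$ up to the boundary.* Fix $0<\varepsilon\le\alpha\beta/2$ with $1\notin\alpha+\varepsilon\mathbb N$. By (3.3), (5.1) and (6.1),
$$\Lambda\le Ct^{-2-\varepsilon}u^2,\qquad|\Delta u|\le Ct^{-2-\varepsilon}u^{1+\beta}.$$
So a bound $u\le Ct^m$ with $\alpha\le m<1$ implies $|\Delta u|\le Ct^{m+\varepsilon-2}$. Start from $m=\alpha$ and apply the linear fact finitely many times. This bounds $u$ in $C^{1,\beta'}(\overline{\mathbb D})$ for some $\beta'>0$. The same holds for $\tilde u$. In particular $u\le Ct$, and so $\Lambda\le Ct^{-\varepsilon}$.

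*Step 2: obliqueness.* The function $\chi=\langle Q\nabla\rho(x),\nabla\tilde\rho(y)\rangle$ is bounded in $C^{\alpha\beta}$ by Lemma 3.1. It satisfies
$$\langle\nabla u,\nabla\tilde u\rangle=J\langle b^{-1}\nabla\rho,\,bQ^{-1}\nabla\tilde\rho\rangle=J\chi.$$
On $\partial\mathbb D$, both $\nabla u$ and $\nabla\tilde u$ point along the inner normal, and they have length at least $c$ by (3.2). Hence $J\chi\ge c$ in a uniform collar of $\partial\mathbb D$. In this collar, $J\ge c$ and $\chi\ge ct^\varepsilon$.

For $z_0\in\partial\mathbb D$ and all small $t$, we deduce that
$$\chi(z_0)\ge ct^\varepsilon-Ct^{\alpha\beta}.$$
A suitable fixed $t$ gives $\chi\ge c$ on $\partial\mathbb D$, and hence in a smaller uniform collar.

*Step 3: recovering $dx$.* Put $n=iQ^{-1}\nabla\tilde\rho(y)$. By (2.4),
$$\langle x_j,\nabla\rho\rangle=\partial_ju,\qquad\langle x_1,n\rangle=-\partial_2\tilde u,\qquad\langle x_2,n\rangle=\partial_1\tilde u.\tag{6.2}$$
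The determinant of the pair $(\nabla\rho,n)$ is $\chi\ge c$. So $dx$ is bounded in the collar, and $\Lambda\le C$ everywhere by (5.6). Thus $x$, $y$ and $Q\circ x$ are Lipschitz.

Now (6.1) gives $|\Delta u|+|\Delta\tilde u|\le Ct^{\beta-1}$, so $u,\tilde u\in C^{1,\beta}$. By (6.2) and (2.4), $x,y\in C^{1,\beta}$.

Suppose $x,y\in C^{j,\beta}$ with $1\le j<k$. Then $Q\circ x\in C^{j,\beta}$ by (2.3), and $u,\tilde u\in C^{j+1,\beta}$ by (6.1) and the Schauder estimates. So (6.2), (2.4) and (5.6) give $x,y\in C^{j+1,\beta}$. All these bounds are uniform. ∎

## 7. Smooth, strictly convex domains

**Proposition 7.1.** *Suppose both boundaries are smooth with positive geodesic curvature. For each $\Theta\in\mathbb R$ there is a tame marked solution $(f_\Theta,\phi_\Theta)$ of phase $\Theta$. For every $s$, the function $\Theta\mapsto\phi_\Theta(s)$ is increasing, and*
$$\sup_\Omega\operatorname{dist}(f_\Theta,f_{\Theta'})\le C_\beta\,|\phi_\Theta(s)-\phi_{\Theta'}(s)|.\tag{7.1}$$
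*Here $C_\beta$ depends only on $\kappa,r_0,R_0,\beta$ and the $C^{1,\beta}$ bounds of the boundaries.*

*Proof.* Let $G$ and $\tilde G$ be the Minkowski gauge functions of $\Omega$ and $\tilde\Omega$ in the projective chart. We define targets $\tilde\Omega_\sigma=\{G_\sigma<1\}$ for $\sigma\in[0,1]$.

- If $\kappa>0$, let $G_\sigma$ be the positive multiple of $(1-\sigma)G+\sigma\tilde G$ for which $\tilde\Omega_\sigma$ has the same area as $\Omega$.
- If $\kappa\le0$, let $G_\sigma=\tilde G$.

This is a smooth compact family of bounded convex domains, with $\tilde\Omega_1=\tilde\Omega$.

Let $\mathcal M$ be the set of pairs $(\sigma,f)$ such that $f:\Omega\to\tilde\Omega_\sigma$ is a solution and a $C^{3,1/2}$ diffeomorphism of the closures. It contains $(0,\mathrm{id})$ if $\kappa>0$, and it is nonempty by Brendle's theorem if $\kappa\le0$. By Propositions 5.1 and 6.1, its elements are smooth up to the boundary, and $\mathcal M$ is compact.

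Let $p=\gamma(0)$, and let $\arg$ be the polar angle in the chart. We claim that
$$\Pi:\mathcal M\to[0,1]\times S^1,\qquad(\sigma,f)\mapsto(\sigma,\arg f(p)),$$
is a local homeomorphism.

*The equation.* Fix $(\sigma,f)\in\mathcal M$. For $F\in C^{3,1/2}(\overline\Omega,N)$ near $f$ and $\lambda$ near $1$, put
$$\mathcal F_\sigma(F,\lambda)=\big(\det dF-1,\ \mu_F,\ G_\sigma\circ F|_{\partial\Omega}-\lambda,\ \arg F(p)\big),$$
where $\mu_F$ is the form in (2.3). This is a smooth map into $\mathcal Y\times C^{3,1/2}(\partial\Omega)\times S^1$, where
$$\mathcal Y=\{(j,\mu)\in C^{2,1/2}\times C^{1,1/2}:\ d\mu=-\kappa j\,dA\}.$$
If the first three components vanish, then $F$ is a solution onto $\{G_\sigma<\lambda\}$. Comparing areas gives $\lambda=1$. By the implicit function theorem, it is enough to show that $D\mathcal F_\sigma(f,1)$ is bijective.

*The linearization.* Write a variation as $\dot F=df(X)$. The first and third components of the linearization are $\operatorname{div}X$ and $m\langle X,\nu\rangle-\dot\lambda$, where $\nu$ is the outer normal and $m=\partial_\nu(G_\sigma\circ f)>0$. They both vanish exactly when $\dot\lambda=0$ and $X=i\nabla u$ with $u|_{\partial\Omega}=0$.

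For such $X$ we have $Q^{-1}\dot F=ib^{-1}\nabla u$. Write the covariant variation of $Q$ as $i\eta Q$. Varying $dF=Qb$ gives
$$\nabla(ib^{-1}\nabla u)=\eta\,ib+\dot b.$$
Multiply by $-i$ and take the trace. Since $\dot b$ is symmetric, $\eta\operatorname{tr}b=\operatorname{div}(b^{-1}\nabla u)$. By (2.3) and Cartan's formula,
$$\dot\mu=d\eta-\kappa\,\iota_XdA=d(\mathcal Lu),\qquad\mathcal Lu:=\frac{\operatorname{div}(b^{-1}\nabla u)}{\operatorname{tr}b}+\kappa u.$$

In conformal coordinates, $\mathcal L=\Lambda^{-1}\Delta+\kappa$. Hence $\mathcal L\ell=0$. Since $\ell>0$ on $\overline\Omega$, the operator $\mathcal L$ satisfies the maximum principle and its Dirichlet problem is uniquely solvable, whatever the sign of $\kappa$. Let
$$\mathcal Lw=-1,\qquad w|_{\partial\Omega}=0.$$
Then $w>0$ inside, and $\partial_\nu w<0$ on the boundary by Hopf's lemma.

If $\dot\mu=0$, then $u$ is a multiple of $w$. The fourth component of the linearization is a nonzero multiple of $\partial_\nu u(p)$. This proves injectivity.

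For surjectivity, first match the first and third components with a gradient field $X$. This is a Neumann problem, and we choose $\dot\lambda$ to satisfy its compatibility condition. By the definition of $\mathcal Y$, the remaining error in the second component is closed. So it equals $dv$ with $v\in C^{2,1/2}$. Remove it by solving $\mathcal Lu=v$ with $u|_{\partial\Omega}=0$. Finally, add a multiple of $w$ to $u$ to match the fourth component. This proves the claim.

*The family.* Since $\mathcal M$ is compact and nonempty, $\Pi$ is a surjective covering map. Path lifting at $\sigma=1$ gives a smooth family of marked solutions $(f^a,\phi^a)$, $a\in\mathbb R$, with $\phi^a(0)=a$. They are tame by Proposition 5.1. By the computation above, $\partial_af^a$ is a nonzero constant multiple of $df^a(i\nabla w)$. So $\partial_a\phi^a(s)$ never vanishes, and it is positive because it equals $1$ at $s=0$.

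We now allow constants to depend on the $C^{1,\beta}$ bounds. By Proposition 6.1, $c\le J\le\Lambda\le C$. Regard $w$ as a function on $\mathbb D$.

If $\kappa\le0$, then $\Delta w\ge-C$. If $\kappa>0$, then $\mathcal L(w+1/\kappa)=0$, so $w+1/\kappa\le C\ell$. In both cases $w\le C$. Hence $|\Delta w|\le C$ and $|\nabla w|\le C$. Since $\mathcal L(1-|z|^2)\ge-C$, comparison gives $w\ge c(1-|z|^2)$. So $|\nabla w|\ge c$ on $\partial\mathbb D$. It follows that
$$\sup_\Omega|\partial_af^a|\le C_\beta\,\partial_a\phi^a(s)\quad\text{for all }s.\tag{7.2}$$

The phase of $(f^a,\phi^a)$ is continuous in $a$. It is injective by Proposition 4.2, and it tends to $\pm\infty$ as $a\to\pm\infty$ by (4.2). So it is an increasing homeomorphism of $\mathbb R$, and we may use it as the parameter. Integrating (7.2) gives (7.1). ∎

## 8. Proofs of Theorems 2 and 3

Approximate $\Omega,\tilde\Omega$ by pairs of smooth domains of equal area with positive boundary curvature. To do so, convolve each gauge function in the angular variable, add a small multiple of the Euclidean norm, and shrink the larger domain by a dilation. This procedure preserves $C^{1,\beta}$ bounds when they are present.

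By Proposition 7.1 and Lemma 5.2, for each $\Theta$ there is a tame marked solution $(f_\Theta,\phi_\Theta)$ from $\Omega$ to $\tilde\Omega$ of phase $\Theta$. By Lemma 4.1 and Proposition 4.2, these are all the marked solutions. In particular, **every solution is tame**, and the whole approximating sequence converges for each $\Theta$.

*Proof of Theorem 2.* (a) The extension is Lemma 3.2. The bound (1.1) follows from (5.1) and $\delta\le Ct^\alpha$. It gives $|df|\le C_\varepsilon\operatorname{dist}(\cdot,\partial\Omega)^{-\varepsilon}$ for every $\varepsilon>0$. On a convex domain this implies the Hölder and Sobolev bounds. The same argument applies to $f^{-1}$.

(b) We have shown that the phase is a bijection. By Lemma 5.2 with fixed domains, and by uniqueness, $(f_\Theta,\phi_\Theta)$ depends continuously on $\Theta$. A continuous bijection from a circle onto a Hausdorff space is a homeomorphism.

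(c) Let $p=\gamma(s)$ and $q=\tilde\gamma(\tilde s)$. The function $\Theta\mapsto\phi_\Theta(s)$ is continuous. It is nondecreasing, being a limit of increasing functions, and $\phi_{\Theta+T}(s)=\phi_\Theta(s)+\tilde P$. So it equals $\tilde s$ on a nonempty compact interval of length less than $T$. This interval parametrizes the solutions with $f(p)=q$.

By (4.2) and the monotonicity of $\tilde\tau$,
$$\begin{aligned}\phi_\Theta(s)>\tilde s&\ \Longrightarrow\ \Theta\ge\tilde\tau_+(\tilde s)-\tau_-(s)-\pi/2,\\ \phi_\Theta(s)<\tilde s&\ \Longrightarrow\ \Theta\le\tilde\tau_-(\tilde s)-\tau_+(s)+\pi/2.\end{aligned}$$
The two exterior angles have sum $2\pi-A$, so the first threshold exceeds the second by $\pi-A$. For every $\Theta$ strictly between the thresholds, $f_\Theta(p)=q$. ∎

*Proof of Theorem 3.* Every solution is tame, so the regularity follows from Proposition 6.1. A solution with $f(p)=q$ exists by Theorem 2(c).

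The approximating domains have uniform $C^{1,\beta}$ bounds, so (7.1) passes to the limit. If two solutions agree at $p=\gamma(s)$, choose markings that agree at $s$. Then (7.1) shows that the solutions coincide. ∎

## 9. Proof of Theorem 1

If both domains are bounded, Theorem 2 applies. This covers $\kappa=0$, since a planar convex domain of finite area is bounded.

If $\kappa>0$, a convex domain that is not bounded is a lune, a hemisphere or the sphere. Two such domains of equal area are congruent. So for $\kappa>0$ we may assume that $\Omega$ is a lune and $\tilde\Omega$ is bounded.

In the remaining cases, choose increasing exhaustions by bounded convex domains $\Omega_j,\tilde\Omega_j$ of equal area. By Theorem 2 there are solutions $f_j:\Omega_j\to\tilde\Omega_j$, with $df_j=Q_jb_j$.

**Step 1.** *For each compact $K\subset\Omega$, the sets $f_j(K)$ and the integrals $\int_K\operatorname{tr}b_j$ are bounded for large $j$. The same holds for the inverses.*

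Suppose $\kappa>0$. Choose $o$ so that $\ell$ has a positive lower bound on $\tilde\Omega$. Then (2.5) bounds $\int_{\Omega_j}\operatorname{tr}b_j$ by a fixed multiple of the perimeter of $\Omega_j$, which is at most $2\pi/\sqrt\kappa$. This integral is the area of the graph, so it is the same for the inverse.

Suppose $\kappa<0$. Then $\ell\ge1$ on all of $N$. Choose $r>0$ so that the closed $r$-neighborhood of $K$ lies in $\Omega_j$ for large $j$. Choose $R$ so that $\tilde\Omega\setminus B(o,R)$ has smaller area than a circular sector of radius $r$ and angle $2\pi/3$.

Put $Z=Q_j^{-1}V\circ f_j$. For $p\in K$ with $Z(p)\neq0$, take such a sector with vertex $p$ and axis $Z(p)$. Since $f_j$ preserves area, the sector contains a point $p'$ with $f_j(p')\in B(o,R)$. By (2.5), the tangential component of $Z$ increases along the segment from $p$ to $p'$. Therefore
$$\tfrac12|Z(p)|\le|Z(p')|\le\operatorname{sn}R.$$
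Since $|Z|=\operatorname{sn}\operatorname{dist}(o,f_j)$, the maps $f_j$ are locally bounded. Testing $\operatorname{div}Z\ge\operatorname{tr}b_j$ against a cutoff function gives the integral bound. The argument is symmetric in the two domains.

**Step 2.** *The tensors $b_j$ are locally bounded in every $C^m$.*

Since $Q_j$ is parallel and $\nabla df_j$ is symmetric, $h=g(b_j\cdot,\cdot)$ is a Codazzi tensor. Work in the projective chart on a small ball centered at a point $a\in\Omega$. There
$$\det g=\ell_a^6,\qquad\Gamma^k_{mn}=\delta^k_m\partial_n\log\ell_a+\delta^k_n\partial_m\log\ell_a.$$
The Codazzi equation thus says that $\partial_k(h_{mn}/\ell_a)$ is totally symmetric. Hence $h=\ell_aD^2v_j$ for a convex function $v_j$, and
$$\det D^2v_j=\ell_a^4.$$

By Step 1, $D^2v_j$ is bounded in $L^1$. After we subtract affine functions, Poincaré's inequality and convexity bound $v_j$ locally in $C^1$.

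We now use Heinz's interior estimate ([H]; see also [CHO]). It states that, in dimension two, a smooth convex solution of $\det D^2v=F>0$ on a ball has Hessian bounded on the ball of half the radius. The bound depends only on the radius, $\sup|Dv|$, $\inf F$ and $\|F\|_{C^2}$. Our equations are therefore locally uniformly elliptic, and the Evans–Krylov and Schauder estimates bound all higher derivatives.

**Step 3.** By Steps 1 and 2 and the equations $df_j=Q_jb_j$ and $\nabla Q_j=0$, a subsequence of $f_j$ converges locally smoothly to a map $f$ on $\Omega$. It is a local diffeomorphism that preserves area and orientation and has minimal graph. Its image is open and lies in the closure of the convex set $\tilde\Omega$, so it lies in $\tilde\Omega$.

Likewise, a further subsequence of $f_j^{-1}$ converges locally smoothly to a map $\tilde\Omega\to\Omega$. The two limits are mutually inverse, so $f$ is a solution. ∎
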